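\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Double Shuffle and Long--Moody Representations]
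{Double Shuffle Relations and the Pentagon Equation in Long--Moody Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that the regularized double shuffle relations of multiple zeta values
imply Drinfeld's pentagon equation. They are known to be equivalent to the pentagon
equation modulo the commutator of a certain ideal $\fb$ of the infinitesimal braid
algebra. In this paper we prove that they imply the pentagon equation in every
Long--Moody representation attached to a product of local systems on the thrice
punctured line, of arbitrary ranks and with any number of factors. In general $\fb$
acts on these representations through a non-solvable Lie algebra. The result holds over
every commutative $\Q$-algebra, and the duality relation is not assumed.
The conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}
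For positive integers $k_1,\dots,k_d$ with $k_d\ge2$, the \emph{multiple zeta value} (MZV)
is the real number
\begin{equation*}
\zeta(k_1,\dots,k_d)=\sum_{0<n_1<\dots<n_d}\frac1{n_1^{k_1}\cdots n_d^{k_d}}.
\end{equation*}
Two systems of equations are expected to account for all the relations among these numbers.
One consists of the regularized double shuffle relations of Ihara, Kaneko and Zagier
\cite{IKZ} and Racinet \cite{Racinet}. The other is Drinfeld's pentagon equation
\cite{Drinfeld}. Furusho \cite{Furusho} proved that the second implies the first. The converse
is a long-standing problem.

\begin{conj}\label{conj:main}
Every solution of the regularized double shuffle relations satisfies the pentagon equation.
\end{conj}

The problem has become sharper with the recent proof of the Deligne--Drinfeld conjecture
\cite{OpenAI,Willwacher,Hirose}, by which the associator equations give all the motivic
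relations among MZVs. Conjecture~\ref{conj:main} would give the same conclusion for the
double shuffle relations. It is supported by computations in low weights, see
\cite{Machide,NW}.

The pentagon is an equation in the infinitesimal braid algebra $\ft$ on four strands, so one
may ask in which representations of $\ft$ it follows from double shuffle. Let $\fb\subset\ft$ be
the ideal generated by $[t_{12},t_{23}]$. Continuing the work of Deligne and Terasoma \cite{DT}
and of Enriquez and Furusho \cite{EF1}, the papers of Howarth and Ren \cite{HR}, Alekseev et
al.\ \cite{AHNRS} and Markarian \cite{Markarian} identify the double shuffle relations with
the pentagon equation modulo $[\fb,\fb]$, in some cases under a symmetry assumption.
The double shuffle Lie algebra is also known to embed in the Kashiwara--Vergne Lie algebra
(see \cite{EF2,Ren} and the references there), which Kuno \cite{Kuno} has related to the pentagon
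equation in another quotient. In all these quotients the image of $\fb$ is abelian.

In this paper we prove the pentagon equation in a family of representations where the image of
$\fb$ is not even solvable. Let $\ft_S$ be the infinitesimal braid algebra on a finite set $S$ of
strands, and let $*$ be one more strand. The construction of Long and Moody \cite{Long}, which is
also the convolution of Dettweiler and Reiter \cite{DR}, turns a $\ft_{S\cup\{*\}}$-module $N$ into
the $\ft_S$-module $\LM(N)=\bigoplus_{j\in S}\be_j\otimes N$ with
\begin{equation}\label{equ:LM}
\begin{aligned}
t_{ij}(\be_i\otimes n)&=\be_i\otimes(t_{ij}+t_{j*})n-\be_j\otimes t_{i*}n,\\
t_{ij}(\be_k\otimes n)&=\be_k\otimes t_{ij}n\qquad(k\ne i,j).
\end{aligned}
\end{equation}
Take $S=\{0,1,\dots,r\}$ and let $E_1,\dots,E_r$ be arbitrary modules over $\Q\langle x,y\rangle$.
Write $x_i,y_i$ for the action on the $i$-th factor of $E_1\otimes\dots\otimes E_r$. This product
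is a $\ft_{S\cup\{*\}}$-module by
\begin{equation}\label{equ:product}
t_{0*}=x_1+\dots+x_r,\quad t_{i*}=y_i,\quad t_{0i}=-x_i-y_i,\quad t_{ij}=0\qquad(1\le i\ne j\le r).
\end{equation}

\begin{thm}\label{thm:intro}
Every solution of the regularized double shuffle relations, over any commutative $\Q$-algebra,
satisfies the pentagon equation in $\LM(E_1\otimes E_2\otimes E_3)$ for all $E_1,E_2,E_3$.
More generally, for all $r$ and all disjoint $I_0,I_1,I_2,I_3\subset S$ with
$0\notin I_1\cup I_2\cup I_3$, the pentagon equation cabled along $I_0,\dots,I_3$ holds in
$\LM(E_1\otimes\dots\otimes E_r)$.
\end{thm}

These are the representations that govern the integrals
$\int F_1(t/z_1)\cdots F_r(t/z_r)\,dt/t$, where each $F_i$ solves a Fuchsian system with
singular points $0,1,\infty$. Two factors give the multiplicative convolution used in
\cite{DT,Markarian}, and factors of rank one give the Gassner representation. To our knowledge
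the theorem is new for three or more factors of arbitrary rank. It is a partial result:
these representations are not jointly faithful (Proposition~\ref{prop:size}), so it does
not prove Conjecture~\ref{conj:main}.

The proof has two steps. In Section~\ref{sec:matrix} we give a short proof of the known
description modulo $[\fb,\fb]$, because we need it for group-like series and without symmetry.
The matrices used there are a small version of those of Enriquez and Furusho \cite{EF1}.
The new step is in Section~\ref{sec:strand}. We add a fifth strand and use the associahedron to
express the action of the pentagon defect on a free Lie algebra by other copies of the same
defect. An extra strand was used in a related way by Alekseev, Enriquez and Torossian \cite{AET},
for series that do satisfy the pentagon equation.

Throughout the paper $K$ is a commutative $\Q$-algebra. All algebras are graded by weight, with
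generators of weight one. When series occur, we extend scalars to $K$ and complete with respect
to the weight without changing the notation.

\section{Double shuffle series}
Let $\cV=\Q\langle x,y\rangle$ and let $L\subset\cV$ be the free Lie algebra on $x,y$. Put
$\cA=\cV\otimes\cV$, and for $f\in\cV$ write $f_1=f\otimes1$ and $f_2=1\otimes f$. The words
$x^ky$ ($k\ge0$) freely generate the subalgebra $\Q\oplus\cV y$. The \emph{stuffle coproduct}
is the coassociative algebra homomorphism defined on this subalgebra by
\begin{equation}\label{equ:stuffle}
\Delta_*(x^ky)=x_1^ky_1+x_2^ky_2-\sum_{i+j=k-1}x_1^iy_1x_2^jy_2.
\end{equation}

\begin{defn}\label{defn:DS}
A \emph{shuffle series} is the exponential $\Psi(x,y)$ of a Lie series over $K$ without linear
terms. Write
\begin{equation*}
\Psi=1+x\Psi^x+y\Psi^y,\qquad \theta=\Psi^yy,\qquad \Theta=1+\theta.
\end{equation*}
We call $\Psi$ a \emph{double shuffle series} if $\Theta\,g(y)$ is group-like for $\Delta_*$ for
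some $g\in1+y^2K[[y]]$.
\end{defn}

\begin{rem}
Denote the coefficient of $yx^{k_1-1}\cdots yx^{k_d-1}$ in $\Psi$ by $(-1)^dZ(k_1,\dots,k_d)$.
Newton's identities force $g(y)=\exp\big(-\sum_{n\ge2}Z(n)y^n/n\big)$. Thus
Definition~\ref{defn:DS} is the usual generating series form of the regularized double shuffle
relations for the numbers $Z(k_1,\dots,k_d)$, see \cite{IKZ,Racinet}.
\end{rem}

For a shuffle series we have $\Psi(a,b)=1$ if $a$ and $b$ commute, and $\Psi(a+c,b)=\Psi(a,b)$ if
$c$ commutes with both $a$ and $b$. We use these two facts freely.

\section{Infinitesimal braids}
For a finite set $S$, the Lie algebra $\ft_S$ has generators $t_{ij}=t_{ji}$ ($i\ne j$ in $S$) and
relations
\begin{equation*}
[t_{ij},t_{kl}]=0,\qquad[t_{ij},t_{ik}+t_{jk}]=0,
\end{equation*}
where different letters denote different strands. For disjoint subsets put
$t_{IJ}=\sum_{i\in I,j\in J}t_{ij}$. We recall two standard facts, see \cite[\S5]{Drinfeld}.
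\begin{itemize}
\item[(i)] \emph{Deleting the strand $i$}, that is, sending all the $t_{ij}$ to zero and fixing the
other generators, is an endomorphism $\eps_i$. Its kernel is the free Lie algebra on the $t_{ij}$,
$j\ne i$.
\item[(ii)] For disjoint subsets $I_k\subset S$, the \emph{cabling} $t_{kl}\mapsto t_{I_kI_l}$ is a
homomorphism. Its image commutes with $t_{ij}$ whenever $i$ and $j$ lie in the same $I_k$.
\end{itemize}

Put $\ft=\ft_{\{0,1,2,3\}}$ and $\Psi^{I,J,M}=\Psi(t_{IJ},t_{JM})$. The \emph{pentagon defect} of a
shuffle series is the element $P\in\exp\ft$ defined by
\begin{equation}\label{equ:defect}
\Psi^{01,2,3}\,\Psi^{0,1,23}=P\cdot\Psi^{0,1,2}\,\Psi^{0,12,3}\,\Psi^{1,2,3}.
\end{equation}
The pentagon equation is $P=1$. (The order of the factors is opposite to Drinfeld's, because of
our order of summation.) We write $p=\log P$, and $P^{I_0,I_1,I_2,I_3}$ for the cablings of $P$.
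We say that the pentagon equation \emph{holds in a module} if every homogeneous component of $p$
acts on it as zero, and similarly for the cablings.

By inspection, $\eps_i(p)=0$ for $i=0,1,2,3$. In particular $p$ lies in the ideal
\begin{equation*}
\fb=\ker\eps_1\cap\ker\eps_2\cap\ker\eps_3.
\end{equation*}
So does
\begin{equation}\label{equ:e}
e=[t_{23},t_{12}]=[t_{12},t_{13}]=[t_{13},t_{23}].
\end{equation}

For $0<i<j$, deleting the remaining strand and then sending $t_{0i},t_{ij},t_{0j}$ to $x,y,-x-y$
gives a homomorphism $\pi_{ij}:\ft\to L$. Let
\begin{equation*}
\pi=(\pi_{12},\pi_{23}):\ft\longrightarrow L\oplus L\subset\cA.
\end{equation*}
Let $\fh\subset\ft$ be the subalgebra generated by $t_{01},t_{02},t_{12},t_{23}$.

\begin{lem}\label{lem:cyclic}
The ideal $\fb$ is contained in $\fh$ and is generated by $e$ as an ideal of $\fh$. The map $\pi$
induces an isomorphism $\fh/\fb\cong L\oplus L$. Consequently the rule
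$\ell\cdot\pi(t)=[\ell,t]$, $t\in\fh$, makes $\fb/[\fb,\fb]$ a right $\cA$-module generated by $e$.
\end{lem}
\begin{proof}
Put $a=t_{01}+t_{02}+t_{12}$. The elements $t_{01},t_{12},a,t_{23}$ generate $\fh$, and $\pi$ sends
them to $x_1,y_1,x_2,y_2$. They satisfy $[t_{01},a]=[t_{12},a]=[t_{01},t_{23}]=0$. If $(e)$ denotes
the ideal of $\fh$ generated by $e$, we therefore get a surjection $L\oplus L\to\fh/(e)$, and $\pi$
is its inverse. Hence $(e)=\fh\cap\ker\pi$. On the other hand $(e)\subset\fb\subset\ker\eps_2\subset\fh$
and $\pi(\fb)=0$. So $\fb=(e)$.
\end{proof}

We also need the Magnus embedding for Lie algebras \cite{Shmelkin}. Let $\ff$ be the free Lie
algebra on letters $\tau_j$, and let $\fn\subset\ff$ be an ideal. Write $h\in\ff$ as
$h=\sum_j\tau_j\,\partial_jh$ in the enveloping algebra $U(\ff)$. Then
\begin{equation}\label{equ:Magnus}
h\in[\fn,\fn]\quad\Longleftrightarrow\quad\text{every $\partial_jh$ vanishes in $U(\ff/\fn)$.}
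\end{equation}
By applying the antipode, the same holds if the letters are split off on the right.

\begin{lem}\label{lem:centralizer}
Suppose that $\fn$ is graded and contained in $[\ff,\ff]$. If $h\in\ff$ is homogeneous of weight
at least $2$ and $[\tau_k,h]\in[\fn,\fn]$ for some $k$, then $h\in[\fn,\fn]$.
\end{lem}
\begin{proof}
The statement is the injectivity of a $\Q$-linear map, so we may take $K=\Q$. We compute in the
domain $U(\ff/\fn)$, where $\tau_k\ne0$. By \eqref{equ:Magnus},
\begin{equation*}
0=\partial_j[\tau_k,h]=\delta_{jk}h-(\partial_jh)\tau_k.
\end{equation*}
Hence $\partial_jh=0$ for $j\ne k$, and $h=(\partial_kh)\tau_k$. If $\partial_kh$ were nonzero it
would have positive weight, so the right side would have degree at least $2$ in the
Poincar\'e--Birkhoff--Witt filtration. But $h$ has degree at most $1$. So $\partial_kh=0$ too, and
\eqref{equ:Magnus} applies again.
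\end{proof}

\section{A matrix form of the stuffle relations}\label{sec:matrix}
In this section $\be_1,\be_2$ are the standard columns of length two. Define matrices over $\cA$ by
\begin{equation*}
\bX=\begin{pmatrix}x_1&-y_1\\0&x_2\end{pmatrix},\qquad
\bu=\begin{pmatrix}y_1\\y_2\end{pmatrix},\qquad
\bv=\begin{pmatrix}1&1\end{pmatrix},\qquad \bY=\bu\bv.
\end{equation*}
The right side of \eqref{equ:stuffle} is $\bv\bX^k\bu$. Since $\Delta_*$ is multiplicative, we get
\begin{equation}\label{equ:matrixStuffle}
\bv f(\bX,\bY)\bu=\Delta_*(fy)\qquad\text{for all }f\in\cV.
\end{equation}

\begin{prop}\label{prop:rho}
There is a representation of $\ft$ by $3\times3$ matrices over $\cA$,
\begin{equation*}
\rho(t)=\begin{pmatrix}\kappa(t)&c(t)\\0&\pi(t)\end{pmatrix},
\end{equation*}
whose blocks are given on the generators by
\begin{equation*}
\begin{array}{c|cccccc}
t&t_{01}&t_{02}&t_{03}&t_{12}&t_{13}&t_{23}\\\hline
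\kappa(t)&\bX&0&-\bX-\bY&0&\bY&0\\
c(t)&0&\be_2-\be_1&0&-\be_2&0&\be_1\\
\pi(t)&x_1&x_2-x_1-y_1&-x_2-y_2&y_1&0&y_2
\end{array}
\end{equation*}
\end{prop}
\begin{proof}
The diagonal blocks are homomorphisms, as $\kappa$ is $\pi_{13}$ evaluated at $(\bX,\bY)$. The upper
right block of $[\rho(s),\rho(t)]$ is
\begin{equation}\label{equ:cocycle}
\kappa(s)c(t)+c(s)\pi(t)-\kappa(t)c(s)-c(t)\pi(s).
\end{equation}
It vanishes for the three disjoint pairs, because
\begin{equation*}
\bX\be_1=\be_1x_1,\qquad(\bX+\bY)\be_2=\be_2(x_2+y_2),\qquad\bY(\be_2-\be_1)=0.
\end{equation*}
For $[t_{13},t_{12}+t_{23}]$ it is $\bY(\be_1-\be_2)=0$. For $[t_{12},t_{13}+t_{23}]$ it is
$\bY\be_2-\be_1y_1-\be_2y_2=0$. Two of the three relations of a triangle imply the third, so the
relations of the triangle $123$ hold. Those of the triangle $013$ hold because $c$ vanishes on its
edges.

Finally, the six matrices add up to zero. Taking the commutator of this sum with $\rho(t_{ij})$ shows
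that the relation for the edge $ij$ in one triangle is equivalent to the relation for $ij$ in the
other triangle containing it. This gives two relations in each of the triangles $012$ and $023$.
\end{proof}

We keep the notation $\kappa,c,\pi$ for the blocks of $\rho$ on $U(\ft)$. For a column $\bw$ of
length two, let $\phi(\bw)$ be its second entry modulo the right ideal $x_2\cA$. Then $\phi$ is right
$\cA$-linear and
\begin{equation}\label{equ:phi}
\phi(\bX\bw)=0,\qquad\phi\big(\Psi(\bX,\bY)\bw\big)=\phi(\bw)+y_2\bv\Psi^y(\bX,\bY)\bw.
\end{equation}
Note that the map $\cA\to\cA/x_2\cA$, $m\mapsto y_2m$, is injective.

\begin{lem}\label{lem:mu}
There is an isomorphism of right $\cA$-modules $\mu:\fb/[\fb,\fb]\to\cA$ with $\mu(e)=1$ and
$\phi(c(\ell))=y_2\mu(\ell)$ for all $\ell\in\fb$.
\end{lem}
\begin{proof}
Both $\kappa$ and $\pi$ vanish on $\fb$, so $c$ vanishes on $[\fb,\fb]$. If $\ell\in\fb$ and $t$ is one
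of the four generators of $\fh$, then $c([\ell,t])=c(\ell)\pi(t)-\kappa(t)c(\ell)$ with
$\kappa(t)\in\{0,\bX\}$. By \eqref{equ:phi} the map $\phi\circ c$ is therefore $\cA$-linear. From
\eqref{equ:cocycle} we get $c(e)=\bu$, so $\phi(c(e\cdot m))=y_2m$ for all $m\in\cA$. The claim now
follows from Lemma~\ref{lem:cyclic}.
\end{proof}

The same computation shows that $c(\Psi^{1,2,3})=\bu\,\beta(y_1,y_2)$ for a commutative power series
$\beta$. Put $B=1+y_1y_2\beta$.

\begin{prop}\label{prop:formula}
For every shuffle series we have
\begin{equation}\label{equ:formula}
\mu(p)\,\Psi_1\Psi_2\,y_1y_2=\Theta_1\Theta_2-\Delta_*(\Theta)\,B(y_1,y_2).
\end{equation}
\end{prop}
\begin{proof}
Put $M=\Psi(\bX,\bY)$ and $M'=\Psi^y(\bX,\bY)$. The columns $\xi=(1,0,y_2)^T$ and
$\eta=(0,1,-y_1)^T$ satisfy
\begin{align*}
\rho(t_{01})\xi&=\xi x_1,&\rho(t_{12}+t_{13})\xi&=\xi y_1,\\
\rho(t_{01}+t_{02}+t_{12})\eta&=\eta x_2,&\rho(t_{13}+t_{23})\eta&=\eta y_2.
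\end{align*}
Since $t_{12}$ may be added to the first argument of $\Psi^{0,12,3}$, it follows that
\begin{equation*}
M\be_1+c(\Psi^{0,1,23})y_2=\be_1\Psi_1,\qquad M\be_2-c(\Psi^{0,12,3})y_1=\be_2\Psi_2.
\end{equation*}
By \eqref{equ:phi} we get
\begin{equation}\label{equ:twoTerms}
\begin{aligned}
\phi\big(c(\Psi^{0,1,23})\big)y_1y_2&=-y_2\bv M'\be_1y_1,\\
\phi\big(c(\Psi^{0,12,3})\big)y_1y_2&=y_2\bv M'\be_2y_2-y_2\theta_2.
\end{aligned}
\end{equation}

Write \eqref{equ:defect} as $G=PH$. Modulo $x_2\cA$, the second row of $\rho(\Psi^{01,2,3})$ is
$(0,1,0)$, and the second row of $\rho(\Psi^{0,1,2})$ is $(0,1,-\Psi^y_1)$. Therefore
\begin{align*}
\phi(c(G))&=\phi\big(c(\Psi^{0,1,23})\big),\\
\phi(c(H))&=\phi(M\bu)\beta+\phi\big(c(\Psi^{0,12,3})\big)-\Psi^y_1\Psi_2.
\end{align*}
Here $\phi(M\bu)=y_2\Delta_*(\Theta)$ by \eqref{equ:matrixStuffle} and \eqref{equ:phi}, while
$\Psi^y_1\Psi_2y_1y_2\equiv y_2\theta_1\Theta_2$ modulo $x_2\cA$. Moreover
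$\bv M'(\be_1y_1+\be_2y_2)=\Delta_*(\theta)$. Combining these with \eqref{equ:twoTerms} gives
\begin{align*}
\phi\big(c(G)-c(H)\big)y_1y_2
&=y_2\big(\theta_2+\theta_1\Theta_2-\Delta_*(\theta)-\Delta_*(\Theta)\beta y_1y_2\big)\\
&=y_2\big(\Theta_1\Theta_2-\Delta_*(\Theta)B\big).
\end{align*}
On the other hand $\rho(P)=1+\rho(p)$, so $c(G)-c(H)=c(p)\pi(H)=c(p)\Psi_1\Psi_2$. We apply
Lemma~\ref{lem:mu} and cancel $y_2$.
\end{proof}

The next statement is the result of \cite{HR,AHNRS,Markarian} in the form we need.

\begin{cor}\label{cor:abelian}
A shuffle series is a double shuffle series if and only if $p\in[\fb,\fb]$.
\end{cor}
\begin{proof}
Let $\Psi$ be a double shuffle series. Then
\begin{equation*}
\Delta_*(\Theta)=\Theta_1\Theta_2\,\frac{g(y_1)g(y_2)}{g(y_1+y_2)},
\end{equation*}
so the right side of \eqref{equ:formula} is $\Theta_1\Theta_2F$ with $F\in K[[y_1,y_2]]$. Suppose that
$\mu(p)\ne0$, and let $\ell$ be the lowest homogeneous component of $p$ with $\mu(\ell)\ne0$. Comparing
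lowest terms shows that $\mu(\ell)\in K[y_1,y_2]$. Hence $\ell\equiv q$ modulo $[\fb,\fb]$, where
$q\in\fb$ is a Lie polynomial in $t_{12}$ and $t_{23}$. The map $\eps_0$ preserves $\fb$, kills $\ell$
and fixes $q$. So $q\in[\fb,\fb]$, which is a contradiction.

Conversely, let $\mu(p)=0$, so that $\Theta_1\Theta_2=\Delta_*(\Theta)B$. By coassociativity the series
$b=\log B$ satisfies
\begin{equation*}
b(y_1+y_2,y_3)+b(y_1,y_2)=b(y_1,y_2+y_3)+b(y_2,y_3).
\end{equation*}
Differentiate at $y_3=0$ and integrate in $y_2$, using $b(y_1,0)=b(0,y_2)=0$. This gives
$b=\gamma(y_1+y_2)-\gamma(y_1)-\gamma(y_2)$ with $\gamma\in y^2K[[y]]$. Then $\Theta\exp\gamma(y)$ is
group-like.
\end{proof}

\section{Adding a strand}\label{sec:strand}
We now work in $\ft^+=\ft_{\{0,1,2,3,*\}}$. Let $\ff=\ker\eps_*$, the free Lie algebra on
$t_{0*},\dots,t_{3*}$. Let $\fc\subset\ff$ be the ideal of $\ft^+$ generated by
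\begin{equation*}
[t_{1*},t_{2*}],\qquad[t_{1*},t_{3*}],\qquad[t_{2*},t_{3*}].
\end{equation*}
Then $[\fc,\fc]$ is also an ideal of $\ft^+$. For $k=0,1,2,3$, let $P^{(k)}=\exp p^{(k)}$ be the cabling
of $P$ that replaces the strand $k$ by $\{k,*\}$.

\begin{thm}\label{thm:strand}
If $\Psi$ is a double shuffle series, then
\begin{equation*}
p^{(k)}\equiv p\pmod{[\fc,\fc]}\qquad\text{for }k=0,1,2,3.
\end{equation*}
\end{thm}
\begin{proof}
We compute in $\ft^+/[\fc,\fc]$ and in the corresponding group $\mathcal G$.

Consider first a cabling with $0\notin I_1\cup I_2\cup I_3$ in which one of $I_1,I_2,I_3$ is $\{*\}$.
By \eqref{equ:e} it sends $e$ to $\pm[t_{I*},t_{J*}]$, where $I,J\subset\{1,2,3\}$ are disjoint. This
element lies in $\fc$. By Lemma~\ref{lem:cyclic} the cabling sends $\fb$ into $\fc$. So
Corollary~\ref{cor:abelian} gives
\begin{equation}\label{equ:trivialFaces}
P^{I_0,I_1,I_2,I_3}=1\quad\text{in }\mathcal G
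\end{equation}
for all such cablings.

Fix an ordering $(a,b,c,d,f)$ of the five strands. Its $14$ complete bracketings are the vertices of the
three-dimensional associahedron, whose boundary is a $2$-sphere. Label each edge $(IJ)M\to I(JM)$ by
$\Psi^{I,J,M}$, label the reversed edge by the inverse, and multiply the labels from left to right along a
path. The sphere has three square faces. The product around each of them is $1$, since a label
on three strands commutes with a label in which these strands form one block. It also has six
pentagonal faces. Up to conjugation and inversion, the products around them are
\begin{equation*}
P^{a,b,c,d},\quad P^{ab,c,d,f},\quad P^{a,bc,d,f},\quad P^{a,b,cd,f},\quad P^{a,b,c,df},\quad P^{b,c,d,f}.
\end{equation*}
Suppose that four of these six are trivial in $\mathcal G$, and remove the interiors of the other two
faces. On what remains, the product along a path depends only on its homotopy class, and the two boundary
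loops are freely homotopic up to orientation. So the two remaining elements are conjugate up to
inversion. We denote this relation by $\sim$.

We apply this to three orderings. In each case \eqref{equ:trivialFaces} covers the four pentagons in the
middle column:
\begin{equation*}
\begin{array}{c|c|c}
\text{ordering}&\text{trivial pentagons}&\text{conclusion}\\\hline
(0,1,2,3,*)&P^{01,2,3,*},\ P^{0,12,3,*},\ P^{0,1,23,*},\ P^{1,2,3,*}&P\sim P^{(3)}\\
(0,1,2,*,3)&P^{0,1,2,*},\ P^{01,2,*,3},\ P^{0,12,*,3},\ P^{1,2,*,3}&P^{(3)}\sim P^{(2)}\\
(0,1,*,2,3)&P^{0,1,*,2},\ P^{01,*,2,3},\ P^{0,1,*,23},\ P^{1,*,2,3}&P^{(2)}\sim P^{(1)}
\end{array}
\end{equation*}

Now $p^{(k)}$ commutes with $t_{k*}$. Hence, for $k=1,2,3$, the element $p$ commutes with a conjugate
of $t_{k*}$. This conjugate lies in $\ff/[\fc,\fc]$ and equals $t_{k*}$ plus terms of higher weight.
Also $p$ commutes with $t_{0*}+t_{1*}+t_{2*}+t_{3*}$, as does every element of $\ft$. The linear terms
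of these four elements form a basis of the weight one part of $\ff$, so the four elements generate
$\ff/[\fc,\fc]$ topologically. We conclude that
\begin{equation}\label{equ:actsTrivially}
[p,\ff]\subset[\fc,\fc].
\end{equation}

Finally, let $k\in\{0,1,2,3\}$ and put $h=p^{(k)}-p$. Then $\eps_*(h)=0$, so $h\in\ff$, and $h$ has no
linear term. By \eqref{equ:actsTrivially} we have $[t_{k*},h]=[p,t_{k*}]\in[\fc,\fc]$.
Lemma~\ref{lem:centralizer}, applied to each homogeneous component, gives $h\in[\fc,\fc]$.
\end{proof}

\section{Long--Moody representations}
Let $S$ be any finite set and let $N$ be a $\ft_{S\cup\{*\}}$-module. Let $\ff_S$ be the free Lie algebra
on the $t_{j*}$, $j\in S$, and let $J$ be the augmentation ideal of $U(\ff_S)$. As a right
$U(\ff_S)$-module, $J$ is free on the $t_{j*}$. Writing $\be_j$ for $t_{j*}$, we have
\begin{equation}\label{equ:LMtensor}
\LM(N)=J\otimes_{U(\ff_S)}N,\qquad t(a\otimes n)=[t,a]\otimes n+a\otimes tn\quad(t\in\ft_S).
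\end{equation}
This agrees with \eqref{equ:LM}, because $[t_{ij},t_{i*}]=[t_{i*},t_{j*}]$.

\begin{thm}\label{thm:LM}
Let $\Psi$ be a double shuffle series and let $I_0,I_1,I_2,I_3\subset S$ be disjoint. Suppose that
$t_{I_1*}$, $t_{I_2*}$ and $t_{I_3*}$ commute on $N$. If the pentagon equation cabled along
$I_0,\dots,I_3$ holds in $N$, then it holds in $\LM(N)$.
\end{thm}
\begin{proof}
Let $\fn$ be the annihilator of $N$ in $\ff_S$. It is an ideal of $\ft_{S\cup\{*\}}$. Let
$\iota:\ft^+\to\ft_{S\cup\{*\}}$ be the cabling along $I_0,\dots,I_3,\{*\}$. By assumption
$\iota(\fc)\subset\fn$. Theorem~\ref{thm:strand} gives $\iota(p^{(k)})\equiv\iota(p)$ modulo
$[\fn,\fn]$ for every $k$.

If $j\in I_k$, then $t_{j*}$ commutes with $\iota(p^{(k)})$. If $j$ lies in no $I_k$, then $t_{j*}$
commutes with $\iota(p)$. So $[\ell,t_{j*}]\in[\fn,\fn]$ for every $j\in S$ and every homogeneous
component $\ell$ of $\iota(p)$. For $a,b\in\fn$ we have
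\begin{equation*}
[a,b]\otimes n=a\otimes bn-b\otimes an=0.
\end{equation*}
By \eqref{equ:LMtensor} we obtain $\ell(\be_j\otimes n)=\be_j\otimes\ell n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $N=E_1\otimes\dots\otimes E_r$. The formulas \eqref{equ:product} do define a module: the action on
the $i$-th factor is obtained by deleting all the strands except $0$, $i$ and $*$. The operators
$t_{i*}=y_i$, $1\le i\le r$, commute on $N$. The generators of $\ft_S$ also commute on $N$. Since $p$ has no
linear term, all the cabled pentagon equations hold in $N$. Now apply Theorem~\ref{thm:LM}.
\end{proof}

One of these representations already characterizes the double shuffle relations.

\begin{cor}\label{cor:equivalence}
A shuffle series is a double shuffle series if and only if it satisfies the pentagon equation in
$\LM(\cV\otimes\cV\otimes\cV)$.
\end{cor}
\begin{proof}
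One direction is Theorem~\ref{thm:intro}. For the other, pass to the quotient
$\LM(\cV\otimes\cV\otimes\Q)$, on which $x_3=y_3=0$. Put $a_0=x_1+x_2$, $a_1=y_1$ and $a_2=y_2$. For
$i=0,1,2$, the formulas \eqref{equ:LM} become
\begin{equation*}
t_{i3}(\be_i\otimes n)=-\be_3\otimes a_in,\qquad t_{i3}(\be_3\otimes n)=\be_3\otimes a_in,
\end{equation*}
and $t_{i3}$ kills the other two summands. A homogeneous component $\ell$ of $p$ lies in the free Lie
algebra $\ker\eps_3$, so we may write $\ell=\sum_i\ell_it_{i3}$ with $\ell_i\in U(\ker\eps_3)$. Then
\begin{equation*}
0=\ell(\be_i\otimes1)=-\be_3\otimes\ell_i(a_0,a_1,a_2)\,a_i,
\end{equation*}
and hence $\ell_i(a_0,a_1,a_2)=0$. The homomorphism $\ker\eps_3\to L\oplus L$ with $t_{i3}\mapsto a_i$ has
kernel $\fb$, so $U(\ker\eps_3/\fb)$ embeds in $\cA$. By \eqref{equ:Magnus} we get $\ell\in[\fb,\fb]$,
and Corollary~\ref{cor:abelian} applies.
\end{proof}

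Our last result shows both what has been gained and where the method stops.

\begin{prop}\label{prop:size}
The image of $\fb$ in the endomorphisms of $\LM(\cV\otimes\cV\otimes\cV)$ is not solvable. However,
there are nonzero elements of $\fb$ that act as zero on $\LM(E_1\otimes E_2\otimes E_3)$ for all
$E_1,E_2,E_3$.
\end{prop}
\begin{proof}
The elements $t_{12},t_{23}$ generate a free Lie algebra whose commutator subalgebra lies in $\fb$.
Pass to the quotient with $x_i=0$ and $y_i=1$. There $t_{12}$ and $t_{23}$ act on the span of
$\be_1,\be_2,\be_3$ as $1-(12)$ and $1-(23)$. On the two-dimensional irreducible representation of the
symmetric group, the two transpositions generate the perfect Lie algebra $\mathfrak{sl}_2$. This proves the
first claim.

In general $t_{12}$ and $t_{23}$ act by $4\times4$ matrices of linear forms in the commuting variables
$y_1,y_2,y_3$. The Lie algebra generated by these matrices has polynomial growth, while a free Lie
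algebra on two generators has exponential growth. This proves the second claim.
\end{proof}

\section{Conclusions}
We have shown that the double shuffle relations force the pentagon equation in all Long--Moody
representations of product type. By Corollary~\ref{cor:abelian} these relations only say that the defect
$p$ lies in $[\fb,\fb]$. The associahedron then places $p$ in a smaller ideal, which by
Proposition~\ref{prop:size} contains no term of the derived series of $\fb$.

That ideal is not zero, so Conjecture~\ref{conj:main} is not settled here. Neither is the weaker question
whether the double shuffle relations imply duality. The obstacle to iterating Theorem~\ref{thm:LM} is its
commutativity assumption, which is usually lost after one application of the Long--Moody construction.
The first case we cannot treat is that of a double integral in which the two variables of integration
interact with each other and with two common external points.

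\end{document}
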